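\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rema}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\Box$\medskip}
\newcommand{\X}{{\cal X}}
\newcommand{\U}{{\cal U}}
\newcommand{\D}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the large population limit\\ for individual-based spatially structured populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large population limits connect the movements, births and deaths of individuals with the reaction-diffusion equations of spatial ecology. Champagnat and M\'el\'eard obtained such a limit for a population structured by position and trait, with reflected diffusion, mutation and nonlocal competition. We give a simpler proof of their theorem. First, we construct a norm on measures which induces the weak topology and for which the mild form of the limiting equation is Lipschitz. Existence, uniqueness and convergence then follow from one Gronwall inequality, with no tightness argument for the population process and no moment assumption. Next, we show that the limit is the only weak solution of the equation when the diffusion coefficient is positive. When this coefficient vanishes, the uniqueness of weak solutions asserted in the original statement can fail, and we give the exact condition on the motion under which it holds.
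\end{abstract}

\section{Introduction}

The spread of a population and its division into clusters depend both on where individuals live and on the traits they carry. These effects are modelled at two scales, by stochastic processes following each individual (Bolker and Pacala \cite{BP}) and by deterministic equations for a density. The passage from one scale to the other was made rigorous by Fournier and M\'el\'eard \cite{FM} and by Champagnat, Ferri\`ere and M\'el\'eard \cite{CFM}; see also Bansaye and M\'el\'eard \cite{BM}. Champagnat and M\'el\'eard \cite{CM} treated individuals which also diffuse in a bounded domain. Their main result, Theorem 4.2, states that the rescaled population converges to the solution of a nonlocal reaction-diffusion equation with Neumann boundary conditions. This theorem is our subject. We do not revisit their subsequent study of the equation as the interaction range vanishes.

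The proof in \cite{CM} goes by compactness and uniqueness. It propagates third moments, proves tightness in the Skorohod space by the criteria of Roelly, Aldous and Rebolledo, identifies the limit points, and passes from the vague to the weak topology. Uniqueness is proved separately, in total variation.

For finitely many types, Kurtz \cite{K} has a shorter route: the process solves the limiting equation up to a small noise, and Gronwall's lemma concludes. Barbour and Luczak \cite{BL}, whose method is the closest to ours, extended this to countably many types, using the mild equation and a weighted $\ell^1$ norm. With a continuum of types, the usual norms do not work. In total variation the equation is Lipschitz, but the noise is not small. In the bounded Lipschitz norm the noise is small, but the equation need not be Lipschitz, since the rates are only continuous. Other approaches ask for more regularity. Fontbona and Mu\~noz-Hern\'andez \cite{FMH} obtain rates of convergence by coupling, for Lipschitz coefficients and spatially constant demographic rates. Bechtold and Coppini \cite{BC} use the mild equation in Sobolev spaces, for smooth interactions without births or deaths.

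In this paper, we fit the norm to the equation. We start from a compact set of test functions and repeatedly apply to it the operators occurring in the mild equation, scaled so that each application halves the sup norm. The set of all functions so obtained is stable, which makes the equation Lipschitz in the dual norm. It is also totally bounded, which makes the noise small. Defining a norm through all products of a family of operators is a classical device (Rota and Strang \cite{RS}). What we add is that it can be done here without leaving the weak topology.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:mart} gives the only probabilistic estimate we need. In Section~\ref{sec:limit}, we state the theorem and prove the convergence. Section~\ref{sec:weak} relates the mild and weak equations by a linear argument. Here the statement of \cite{CM} needs a correction: weak solutions need not be unique when the diffusion degenerates, although the convergence remains true. Section~\ref{sec:ex}, which is not needed for the proof, gives a counterexample and discusses discontinuous competition kernels.

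\medskip
\noindent{\bf Notation}\\
- Positions belong to the closure of a bounded $C^3$ domain $\X\subset\RR^d$, with outward normal $n$, and traits to a compact set $\U\subset\RR^q$. We put $E=\bar\X\times\U$ and $z=(x,u)$.\\
- $M_F(E)$ is the set of finite nonnegative measures on $E$. Its weak topology is metrized by $\|\eta\|_{BL}=\sup|\la\eta,\varphi\ra|$, where $\varphi$ ranges over the $1$-Lipschitz functions bounded by $1$. The subset $M_c$ of measures of mass at most $c$ is compact.\\
- For a signed measure $\eta$ and a kernel $Q$, we define $\eta Q$ by $\la\eta Q,\varphi\ra=\la\eta,Q\varphi\ra$.\\
- A \emph{path} is a measurable map from $[0,T]$ to $M_F(E)$ with bounded mass.\\
- $C^{2,b}_0$ is the space of measurable functions $f$ on $E$ which are $C^2$ in $x$, are bounded together with their two $x$-derivatives, and satisfy $\partial_nf=0$ on $\partial\X\times\U$. We write $\D$ for the subalgebra on which $f$ and these derivatives are continuous on $E$.

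\begin{rema}\label{rem:elem}\rm
(a) Weak convergence in $M_F(E)$ is uniform on totally bounded subsets of $C(E)$, as one sees by taking a finite $\e$-net.

(b) $\D$ is dense in $C(E)$. Indeed, the projection $\pi$ on $\partial\X$ is $C^2$ near $\partial\X$. Let $g(x)$ be smooth, and let $\chi$ be a cutoff equal to $1$ near $\partial\X$ and supported in a thin collar. Then $\chi\,g\circ\pi+(1-\chi)g$ lies in $\D$ and is uniformly close to $g$. Since $\D$ also contains $C(\U)$, the Stone--Weierstrass theorem applies.
\end{rema}

\section{The model}\label{sec:model}

Each individual has weight $1/N$, and $\Lambda^N_t$ is $1/N$ times the sum of the Dirac masses at the states of the individuals alive at time $t$. Three mechanisms act on the population.
\begin{enumerate}
\item {\bf Migration.} Individuals keep their trait $u$ and move independently, according to the normally reflected equation
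\begin{equation}\label{sde}
dX_t=\sqrt{2m(X_t,u)}\,dB_t+b(X_t,u)\,dt-n(X_t)\,d\ell_t,
\end{equation}
where $\ell$ is nondecreasing and grows only when $X_t\in\partial\X$.
\item {\bf Births.} An individual at $(x,u)$ produces an offspring at $(x,u)$ at rate $\lambda(x,u)$, and an offspring at $(x,v)$ at rate $M(x,u,v)\,dv$.
\item {\bf Deaths.} An individual at $z$ dies at rate $\mu[\Lambda^N_t](z)$, where
\[
\mu[\nu](z)=\mu\big(z,\la\nu,K(z,\cdot)\ra\big),\qquad K\big((x,u),(y,v)\big)=I^\delta(x-y)\,W(u-v).
\]
The interaction range $\delta$ is fixed.
\end{enumerate}

\noindent{\bf Hypotheses (H):}\\
{\it 1) The parameters $m,b,\lambda,M,\mu,K$ are continuous, $m\ge0$, and $m,b$ are Lipschitz in $x$.\\
2) $0\le\lambda\le\lambda^*$ and $0\le M(x,u,v)\le M^*(v)$, with $M^*\in L^1(\U)$.\\
3) $0\le\mu(z,r)\le\mu^*(1+|r|)$, $|\mu(z,r)-\mu(z,r')|\le k|r-r'|$ and $0\le K\le\kappa$, for positive constants $\mu^*,k,\kappa$.}

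\medskip
These are the conditions on the parameters in (H) and (H1) of \cite{CM}, without the symmetry of $M$ and the normalization of $I^\delta$, which we do not need.

As in \cite{CM}, the definition of the model presupposes that (\ref{sde}) has a solution, unique in law, from each starting point. This is automatic if $m>0$ (Lions and Sznitman \cite{LS}). The semigroup $(P_t)$ of $Z_t=(X_t,u)$ is then Feller, that is, strongly continuous on $C(E)$. We recall the standard reason. If the starting points converge, the unreflected parts of (\ref{sde}) are tight, because the coefficients are bounded. The reflection map is continuous \cite[Theorem 1.1]{LS}, so every limit solves (\ref{sde}), and uniqueness identifies it. Hence $P_t\varphi(z)$ is continuous in $(t,z)$ for $\varphi\in C(E)$.

With $A=m\Delta_x+b\cdot\nabla_x$, It\^o's formula gives
\begin{equation}\label{dynkin}
P_tf=f+\int_0^tP_sAf\,ds,\qquad f\in C^{2,b}_0.
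\end{equation}
Births and deaths are described by
\[
G_\nu\varphi(x,u)=\big(\lambda-\mu[\nu]\big)\varphi(x,u)+\int_\U\varphi(x,v)M(x,u,v)\,dv,
\qquad F(\nu)=\nu G_\nu .
\]
The total birth rate of an individual is at most $\beta=\lambda^*+\|M^*\|_1$. The operator $G_\nu$ preserves $C(E)$, and for $\nu,\nu'\in M_c$,
\begin{gather}
\|G_\nu\varphi\|_\infty\le\gamma\|\varphi\|_\infty,\qquad\text{where }\gamma=\beta+\mu^*(1+c\kappa),\label{Gbound}\\
\|\mu[\nu]-\mu[\nu']\|_\infty\le k\sup_{z\in E}|\la\nu-\nu',K(z,\cdot)\ra|.\label{mulip}
\end{gather}

\section{Martingale properties}\label{sec:mart}

Fix $T>0$. Number the individuals in order of appearance, and let $n_T$ be the number of those, dead or alive, which have appeared by time $T$.

\begin{lem}\label{lem:mart}
Assume (H) and $\la\Lambda^N_0,1\ra\le c_0$ a.s., and put $c=2c_0e^{\beta T}$.

\noindent 1) $\EE(n_T)\le cN$, and $\PP(n_T\le cN)\to1$ as $N\to\infty$.

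\noindent 2) For $r\le T$ and $\varphi\in C(E)$ with $\|\varphi\|_\infty\le1$, the process
\[
Y_t=\la\Lambda^N_t,P_{r-t}\varphi\ra-\la\Lambda^N_0,P_r\varphi\ra-\int_0^t\la F(\Lambda^N_s),P_{r-s}\varphi\ra\,ds,\qquad t\le r,
\]
is a martingale, and $\EE(Y_r^2)\le12c/N$.
\end{lem}

\begin{proof}
1) The variable $n_T$ is dominated by the size at time $T$ of a Yule process of rate $\beta$ with $\lfloor c_0N\rfloor$ ancestors. This is a sum of $\lfloor c_0N\rfloor$ i.i.d.\ variables of mean $e^{\beta T}$, and the law of large numbers applies.

2) Put $\psi_s=P_{r-s}\varphi$. Let $\sigma_i$, $\tau_i$ and $Z^i$ be the birth time, the death time and the trajectory of individual $i$, continued after its death. Following each individual through its life gives $NY_t=\sum_iY^i_t+J_t$, where
\begin{align*}
Y^i_t&={\bf 1}_{\{\sigma_i\le t\}}\big(\psi_{t\wedge\tau_i}(Z^i_{t\wedge\tau_i})-\psi_{\sigma_i}(Z^i_{\sigma_i})\big),\\
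J_t&=\sum_{0<\sigma_i\le t}\psi_{\sigma_i}(Z^i_{\sigma_i})-\sum_{\tau_i\le t}\psi_{\tau_i}(Z^i_{\tau_i})-N\int_0^t\la F(\Lambda^N_s),\psi_s\ra\,ds.
\end{align*}
The motions are independent and Markov. So $\psi_s(Z^i_s)$ and $\psi_s(Z^i_s)\psi_s(Z^j_s)$, $i\ne j$, are martingales once the individuals concerned are born. Hence the $Y^i$ are orthogonal martingales. Since $|Y^i|\le2\cdot{\bf 1}_{\{\sigma_i\le T\}}$, we get $\EE\big((\sum_iY^i_r)^2\big)\le4\EE(n_T)$.

By the definition of the rates, $J$ is a compensated sum of jumps. There are at most $2n_T$ jumps, each of size at most $1$, so $J$ is a martingale with $\EE(J_r^2)\le2\EE(n_T)$. Therefore $N^2\EE(Y_r^2)\le12\EE(n_T)$.
\end{proof}

\section{Large population approximation}\label{sec:limit}

\noindent{\bf Assumption (H1):} {\it $\Lambda^N_0$ converges in law in $M_F(E)$ to a deterministic measure $\xi_0$.}

\medskip
The limiting equation, whose unknown is a path $\xi$, has a mild form
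\begin{equation}\label{mild}
\xi_t=\xi_0P_t+\int_0^tF(\xi_s)P_{t-s}\,ds
\end{equation}
and a weak form, which is the equation of \cite[Theorem 4.2]{CM}:
\begin{equation}\label{weak}
\la\xi_t,f\ra=\la\xi_0,f\ra+\int_0^t\big(\la\xi_s,Af\ra+\la F(\xi_s),f\ra\big)\,ds,\qquad f\in C^{2,b}_0 .
\end{equation}
Write $A^u$ for the operator $A$ with the trait frozen at $u$. The following condition concerns a single individual and is used only for the uniqueness in (\ref{weak}).

\medskip
\noindent{\bf Condition (U):} {\it For each $u$ and each initial law, the martingale problem for $A^u$ on the domain $\{f\in C^2(\bar\X):\partial_nf=0\}$ has at most one solution in law.}

\begin{thm}\label{thm}
Assume (H) and (H1), and let $T>0$.

\noindent 1) Equation (\ref{mild}) has a unique solution $\xi$. It is continuous, and
\[
\sup_{t\le T}\|\Lambda^N_t-\xi_t\|_{BL}\longrightarrow0\quad\text{in probability.}
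\]
In particular, $\Lambda^N$ converges in law to $\xi$ in $\mathbb{D}([0,T],M_F(E))$.

\noindent 2) The path $\xi$ solves (\ref{weak}).

\noindent 3) If $m>0$, or more generally if (U) holds, $\xi$ is the only solution of (\ref{weak}).
\end{thm}

Point 3) is optimal. If (U) fails, then (\ref{weak}) has several solutions already for $\lambda=M=\mu=0$ (Remark~\ref{rem:nec}). So the theorem gives the whole conclusion of \cite[Theorem 4.2]{CM} for every motion for which that statement is true, and it gives the convergence for the other motions too.

Put $c_0=\la\xi_0,1\ra+1$ and $c=2c_0e^{\beta T}$. We replace $\Lambda^N_0$ by the null measure when its mass exceeds $c_0$. This changes the process only on an event whose probability tends to $0$, and Lemma~\ref{lem:mart} now applies. The main step is the choice of the norm.

\begin{lem}\label{lem:norm}
There is a totally bounded subset $\HH$ of the unit ball of $C(E)$ such that the norm $\|\eta\|_\HH=\sup_{\varphi\in\HH}|\la\eta,\varphi\ra|$ dominates $\|\eta\|_{BL}$, induces the weak topology on $M_c$, and satisfies, with $L=2\gamma+ck\kappa$,
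\begin{equation}\label{lip}
\|F(\nu)P_r-F(\nu')P_r\|_\HH\le L\,\|\nu-\nu'\|_\HH,\qquad\nu,\nu'\in M_c,\ r\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
Let $\HH_0$ consist of the $1$-Lipschitz functions bounded by $1$ and of the functions $K(z,\cdot)/\kappa$, $z\in E$. It is compact by Ascoli's theorem. Define
\[
\HH_{p+1}=\Big\{\frac1{2\gamma}\,G_\nu P_r\varphi:\ \nu\in M_c,\ r\in[0,T],\ \varphi\in\HH_p\Big\},\qquad\HH=\bigcup_{p\ge0}\HH_p .
\]
By (\ref{mulip}), Remark~\ref{rem:elem}(a) and the Feller property, the map $(\nu,r,\varphi)\mapsto G_\nu P_r\varphi$ is continuous. So each $\HH_p$ is compact. By (\ref{Gbound}), $\HH_p$ lies in the ball of radius $2^{-p}$. Hence $\HH$ is totally bounded. The norm dominates $\|\cdot\|_{BL}$ because $\HH\supset\HH_0$, and it induces the weak topology by Remark~\ref{rem:elem}(a).

For $\varphi\in\HH$, we split the difference as in the uniqueness proof of \cite{CM}:
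\[
\la F(\nu)-F(\nu'),P_r\varphi\ra=\la\nu-\nu',G_\nu P_r\varphi\ra+\la\nu',(\mu[\nu']-\mu[\nu])P_r\varphi\ra .
\]
The first term is at most $2\gamma\|\nu-\nu'\|_\HH$ in absolute value, because $G_\nu P_r\varphi\in2\gamma\HH$. The second is at most $ck\kappa\|\nu-\nu'\|_\HH$, by (\ref{mulip}) and because $K(z,\cdot)\in\kappa\HH$.
\end{proof}

We measure how far a path $\nu$ is from solving (\ref{mild}) by
\[
R_t(\nu)=\nu_t-\xi_0P_t-\int_0^tF(\nu_s)P_{t-s}\,ds,\qquad\|R(\nu)\|=\sup_{t\le T}\|R_t(\nu)\|_\HH .
\]
For two paths $\nu,\nu'$ in $M_c$, (\ref{lip}) gives
\[
\|\nu_t-\nu'_t\|_\HH\le\|R(\nu)\|+\|R(\nu')\|+L\int_0^t\|\nu_s-\nu'_s\|_\HH\,ds,
\]
and so, by Gronwall's lemma,
\begin{equation}\label{stab}
\sup_{t\le T}\|\nu_t-\nu'_t\|_\HH\le e^{LT}\big(\|R(\nu)\|+\|R(\nu')\|\big).
\end{equation}

\begin{lem}\label{lem:noise}
$\|R(\Lambda^N)\|\to0$ in probability.
\end{lem}

\begin{proof}
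Write $R_t=R_t(\Lambda^N)$. For fixed $r\le T$ and $\varphi\in\HH$, the semigroup property gives
\[
\la R_t,P_{r-t}\varphi\ra=\la\Lambda^N_0-\xi_0,P_r\varphi\ra+Y_t,\qquad t\le r,
\]
with $Y$ as in Lemma~\ref{lem:mart}. By (H1) and Doob's inequality, this tends to $0$ in probability, uniformly in $t\le r$.

Let $\e>0$ and let $\Phi$ be a finite $\e$-net of $\HH$. Choose a finite grid $\Gamma\subset[0,T]$ containing $0$ and $T$, so fine that $\|P_s\varphi-\varphi\|_\infty\le\e$ for all $\varphi\in\Phi$ and all $s$ not exceeding its mesh. Given $t\le T$, let $r$ be the first grid point with $r\ge t$. Every element of $\HH$ is then within $2\e$ of some $P_{r-t}\varphi$, $\varphi\in\Phi$. On $\{n_T\le cN\}$, the total variation of $R_t$ is at most $c(2+\gamma T)$, so that
\[
\|R(\Lambda^N)\|\le2\e c(2+\gamma T)+\max_{r\in\Gamma,\,\varphi\in\Phi}\ \sup_{t\le r}|\la R_t,P_{r-t}\varphi\ra| .
\]
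The last term tends to $0$ in probability, $\PP(n_T\le cN)\to1$, and $\e$ is arbitrary.
\end{proof}

\begin{proof} (of Theorem~\ref{thm}, point 1). Each assertion is an application of (\ref{stab}).

\emph{Uniqueness.} Testing (\ref{mild}) against the constant $1$ gives $\la\xi_t,1\ra\le\la\xi_0,1\ra+\beta\int_0^t\la\xi_s,1\ra ds$. So every solution stays in $M_c$, and (\ref{stab}) shows that there is at most one.

\emph{Existence.} By Lemmas~\ref{lem:mart} and~\ref{lem:noise}, there are paths $\nu^j$ in $M_c$ with $\|R(\nu^j)\|\to0$: take suitable realizations of $\Lambda^N$ for large $N$. By (\ref{stab}), they form a uniformly Cauchy sequence. As $M_c$ is compact, they converge uniformly to a path $\xi$ in $M_c$. By (\ref{lip}), $\|R(\xi)\|=0$, which is (\ref{mild}). The continuity of $\xi$ follows from (\ref{mild}) and the Feller property.

\emph{Convergence.} On $\{n_T\le cN\}$, the path $\Lambda^N$ stays in $M_c$, and (\ref{stab}) gives
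\[
\sup_{t\le T}\|\Lambda^N_t-\xi_t\|_{BL}\le e^{LT}\|R(\Lambda^N)\|.
\]
We conclude by Lemmas~\ref{lem:mart} and~\ref{lem:noise}.
\end{proof}

\section{The weak form of the limiting equation}\label{sec:weak}

It remains to compare (\ref{mild}) and (\ref{weak}). This is a linear question, in which $F(\xi_s)$ is a given source term. In \cite{CM} it is settled by treating $P_{t-s}\varphi$ as a classical solution of the Neumann problem, which can fail when $m$ vanishes. We use instead the resolvent $V_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$, following Ethier and Kurtz \cite[Section 4.9]{EK}, and one of two classical facts, according to the case.

\medskip
\noindent(S) (Schauder theory; Gilbarg and Trudinger \cite[Theorem 6.31 and the remark after it]{GT}.) If $m>0$, $\alpha>0$ and $g$ is Lipschitz on $\bar\X$, the problem $\alpha f-A^uf=g$, $\partial_nf=0$ has a solution $f\in C^2(\bar\X)$.

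\medskip
\noindent(E) (Discounted form of Echeverr\'\i a's theorem; Bhatt and Borkar \cite{BB}, Kurtz and Stockbridge \cite{KS}.) Let $E$ be a compact metric space and $\D\ni1$ a dense subalgebra of $C(E)$. Let $A:\D\to C(E)$ be linear, with $A1=0$, and satisfy the positive maximum principle. Suppose that $\alpha>0$, that $\eta$ is a probability measure, and that $\rho\in M_F(E)$ satisfies $\la\rho,\alpha f-Af\ra=\la\eta,f\ra$ on $\D$. Then $\rho=\int_0^\infty e^{-\alpha t}\,\PP(Z_t\in\cdot)\,dt$ for some solution $Z$ of the martingale problem for $A$ with initial law $\eta$.

\begin{lem}\label{lem:lin}
Assume $m>0$ or (U). Let $\alpha>0$, $\rho\in M_F(E)$, and let $\eta$ be a finite signed measure. If $\la\rho,\alpha f-Af\ra=\la\eta,f\ra$ for all $f\in\D$, then $\rho=\eta V_\alpha$.
\end{lem}

\begin{proof}
By (\ref{dynkin}), $V_\alpha(\alpha f-Af)=f$. So $\eta V_\alpha$ satisfies the same relation as $\rho$.

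If $m>0$, it suffices to show that $(\alpha-A)\D$ is dense in $C(E)$. Let $\varphi$ be Lipschitz on $E$ and $\e>0$. For each $u_0$, (S) gives $f$ with $(\alpha-A^{u_0})f=\varphi(\cdot,u_0)$. By continuity, $|(\alpha-A^u)f-\varphi(\cdot,u)|\le\e$ for $u$ near $u_0$. Since $A$ does not differentiate in $u$, a continuous partition of unity on $\U$ glues finitely many of these functions into an element $f\in\D$ with $\|(\alpha-A)f-\varphi\|_\infty\le\e$.

Assume now (U). Adding $\eta^-$ to $\eta$ and $\eta^-V_\alpha$ to $\rho$, we may suppose $\eta\ge0$. If $\eta=0$, taking $f=1$ gives $\rho=0$. Otherwise we normalize $\eta$ and apply (E), the maximum principle being a consequence of (\ref{dynkin}). The trait of the resulting process $Z$ is constant, because $h(Z_t)$ and $h(Z_t)^2$ are martingales for every $h\in C(\U)$. Given that this trait is $u$, the position solves the martingale problem for $A^u$. By (U), it has the law of the solution of (\ref{sde}). Hence $Z_t$ has law $\eta P_t$, and $\rho=\eta V_\alpha$.
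\end{proof}

\begin{proof} (of Theorem~\ref{thm}, points 2 and 3). Equation (\ref{mild}) is an identity between measures, so it can be tested against bounded measurable functions. For $f\in C^{2,b}_0$, (\ref{dynkin}) and Fubini's theorem give
\[
\la\xi_t,f\ra-\la\xi_0,f\ra-\int_0^t\la F(\xi_s),f\ra\,ds=\int_0^t\Big\la\xi_0P_r+\int_0^rF(\xi_s)P_{r-s}\,ds,\ Af\Big\ra\,dr .
\]
The right-hand side equals $\int_0^t\la\xi_r,Af\ra\,dr$, which proves 2).

Let $\nu$ solve (\ref{weak}). It is weakly continuous by Remark~\ref{rem:elem}(b). Extend it by $\nu_t=\nu_TP_{t-T}$ for $t>T$, so that (\ref{weak}) holds on $\RR_+$ with no source after time $T$. Taking Laplace transforms shows that the measures
\[
\rho=\int_0^\infty e^{-\alpha t}\nu_t\,dt,\qquad\eta=\xi_0+\int_0^Te^{-\alpha s}F(\nu_s)\,ds
\]
satisfy the hypothesis of Lemma~\ref{lem:lin}. Thus $\rho=\eta V_\alpha$ for all $\alpha>0$. This says that the bounded, weakly continuous functions $\nu_t$ and $\xi_0P_t+\int_0^{t\wedge T}F(\nu_s)P_{t-s}\,ds$ have the same Laplace transform. They are therefore equal. So $\nu$ solves (\ref{mild}), and $\nu=\xi$ by point 1).
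\end{proof}

\begin{rema}\label{rem:nec}\rm
Suppose that (U) fails for a trait $u$. Uniqueness of one-dimensional marginals for all initial laws implies uniqueness in law \cite[Theorem 4.4.2]{EK}. So the martingale problem for $A^u$ has two solutions with the same initial law and different laws at some time $T$. Their marginals, tensored with $\delta_u$, are two solutions of (\ref{weak}) for $\lambda=M=\mu=0$. In view of the proof above, this also shows that $m>0$ implies (U).
\end{rema}

\section{Examples and discontinuous kernels}\label{sec:ex}

\subsection{Example 1. A degenerate motion}

Take $\X=(0,1)$, $m=0$, $b=1$, $\lambda=M=\mu=0$ and $\xi_0=\delta_{(0,u)}$. All the hypotheses of \cite[Theorem 4.2]{CM} can be met with these data. Every test function has $\partial_xf=0$ at $0$ and $1$, so both $\delta_{(t\wedge1,u)}$ and the constant path $\delta_{(0,u)}$ solve (\ref{weak}). The uniqueness claim of that theorem therefore fails. The population converges to the first path, which is the solution of (\ref{mild}).

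\subsection{Example 2. The role of the continuity of the kernel}

Assumption (H1-2) of \cite{CM} asks that all parameters be continuous, and we have read it as including the kernel. The convergence is false otherwise. Take $\X=(0,1)$, $\U=[0,1]$, $I^\delta=1$, $W={\bf 1}_{\{0\}}$, $\lambda=M=0$, $\mu(z,r)=|r|$ and $\Lambda^N_0=\delta_{(x,0)}+\delta_{(x,1/N)}$. The two traits do not compete, so the total mass tends to $2/(1+t)$. The equation started from $\xi_0=2\delta_{(x,0)}$ gives $2/(1+2t)$ instead.

\subsection{Indicator kernels}

The simulations of \cite{CM} also use $I^\delta$ proportional to the indicator of a ball. Such kernels are within reach of our proof, because the constant $L$ does not depend on the modulus of continuity of $K$. Let $\bar\xi$ be the limit given by Theorem~\ref{thm} for $\mu=0$.

\begin{prop}
Theorem~\ref{thm} remains true for a measurable kernel $0\le K\le\kappa$, provided that its set $S$ of discontinuity points satisfies $\bar\xi_t\otimes\bar\xi_t(S)=0$ for almost every $t$.
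\end{prop}

\begin{proof}
The Lipschitz envelopes of $K$ provide continuous functions $K_j,h_j$ with values in $[0,\kappa]$, such that $|K-K_j|\le h_j$ and $h_j\to0$ outside $S$. Then $\e_j=k\int_0^T\la\bar\xi_s\otimes\bar\xi_s,h_j\ra\,ds\to0$. Let $\xi^j$, $R^j$ and $\|\cdot\|_j$ be the solution, the remainder and its norm built from $K_j$. For every path $\nu$,
\begin{equation}\label{change}
|\la R_t(\nu)-R^j_t(\nu),\varphi\ra|\le k\|\varphi\|_\infty\int_0^T\la\nu_s\otimes\nu_s,h_j\ra\,ds .
\end{equation}
Suppressing deaths couples $\Lambda^N$ below a population which converges to $\bar\xi$. Moreover, the proofs of Lemmas~\ref{lem:mart} and~\ref{lem:noise} work for any totally bounded set of test functions in the unit ball and do not use the continuity of $K$. Hence $\|R^j(\Lambda^N)\|_j\le\e_j+o(1)$ in probability, and (\ref{stab}) gives
\[
\sup_{t\le T}\|\Lambda^N_t-\xi^j_t\|_{BL}\le e^{LT}\e_j+o(1)\quad\text{in probability.}
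\]
So $(\xi^j)$ is uniformly Cauchy, and $\Lambda^N$ converges to its limit $\xi$, which is continuous and satisfies $\xi\le\bar\xi$. Letting $N\to\infty$ and using (\ref{lip}), we get $\|R^j(\xi)\|_j\le\e_j$. By (\ref{change}), $\|R_t(\xi)\|_{BL}\le2\e_j$ for all $j$, so $\xi$ solves (\ref{mild}). It is the only solution, because (\ref{lip}) holds in total variation for any bounded kernel. Finally, Section~\ref{sec:weak} does not use the continuity of $K$.
\end{proof}

If the position has a transition density, (\ref{mild}) shows that the spatial marginal of $\bar\xi_t$ is absolutely continuous for $t>0$. The proposition then applies whenever $W$ is continuous and $I^\delta$ is continuous almost everywhere, and in particular to the indicator of a ball.

\end{document}
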